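# An elementary proof of global existence for dislocation densities in a bounded channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahim, Jazar and Monneau proved global existence for the system $\kappa_t\kappa_x=\rho_t\rho_x$, $\rho_t=\rho_{xx}-\tau\kappa_x$ on an interval. We give a short, self-contained proof by discretizing in space. It uses ordinary differential equations, finite Fourier sums and the Arzelà–Ascoli theorem. It needs no parabolic regularization, entropy inequality or parabolic regularity theory. A short supplement extends the theorem to all continuous initial data for which it can hold.

## 1. Introduction

Let $I=(-1,1)$ and $\tau\in\mathbb R$. In integrated form, the Groma–Csikor–Zaiser model [1] is

$$
\kappa_t\kappa_x=\rho_t\rho_x,\qquad \rho_t=\rho_{xx}-\tau\kappa_x\qquad\text{in }\Omega:=I\times(0,\infty),\tag{1}
$$

$$
(\rho,\kappa)(\cdot,0)=(\rho^0,\kappa^0),\qquad \rho(\pm1,t)=0,\qquad \kappa(\pm1,t)=\pm1.\tag{2}
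$$

As in [2], a *solution* is a pair $\rho,\kappa\in C(\bar I\times[0,\infty))$, with $\rho\in C^1(\Omega)$, that has the following properties.

- The conditions (2) hold pointwise.
- $\rho_t=\rho_{xx}-\tau\kappa_x$ and $\kappa_x\ge|\rho_x|$ hold in $\mathcal D'(\Omega)$.
- The first equation holds in the viscosity sense. That is, if $\phi$ is $C^2$ and $\kappa-\phi$ has a local maximum at a point of $\Omega$, then $\phi_t\phi_x\le\rho_t\rho_x$ there. At a local minimum the reverse inequality holds.

Call $\rho^0,\kappa^0\in C(\bar I)$ *admissible* if $\rho^0(\pm1)=0$, $\kappa^0(\pm1)=\pm1$, and both $\kappa^0+\rho^0$ and $\kappa^0-\rho^0$ are nondecreasing. For $C^1$ data the last condition means $\kappa^0_x\ge|\rho^0_x|$.

### Previous results

Ibrahim [3] treated the case $\tau=0$, in which the system decouples. For general $\tau$, Ibrahim, Jazar and Monneau [2, Theorem 1.1] proved that a solution exists for admissible $C^\infty$ data whose first and second derivatives vanish at $\pm1$. The result was announced in [4]. The survey [5] states it with $\rho$ of class $C^1$ up to the boundary, for data with compactly supported derivatives.

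To my knowledge, theirs is the only proof for general $\tau$. It occupies two papers.

- Part I [6] constructs global smooth solutions of a parabolic regularization that still contains the factor $1/\kappa_x$. It keeps $\kappa_x$ positive by a comparison principle and a bound on $\rho_{xxx}$. That bound uses Schauder, $L^p$ and BMO estimates and a parabolic Kozono–Taniuchi inequality. Ibrahim [7] later treated the regularized system with variable stress.
- Part II [2] removes the regularization using an entropy inequality, Orlicz spaces and interior parabolic estimates.

### What is new

The main contribution is an elementary proof, in Sections 2–5, of the following theorem.

**Theorem 1.** *Let $\rho^0\in C^3(\bar I)$ and $\kappa^0\in C^2(\bar I)$ be admissible, with $\rho^0_{xx}=\tau\kappa^0_x$ at $x=\pm1$. Then (1)–(2) has a solution. Moreover, $\rho\in C^1(\bar I\times[0,\infty))$, and for every $T>0$*

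$$
|\kappa(x,t)-\kappa(y,s)|\le C_T\big(|x-y|^{1/2}+|t-s|\big)\qquad(x,y\in\bar I,\ \ s,t\in[0,T]).
$$

This contains [2, Theorem 1.1], whose data satisfy $\rho^0_{xx}=\kappa^0_x=0$ at $\pm1$. It also improves the spatial modulus of continuity obtained there from logarithmic to Hölder.

Section 6, which is not needed for Theorem 1, removes all smoothness assumptions and the condition on derivatives at the walls.

**Theorem 2.** *Problem (1)–(2) has a solution if and only if the data are admissible.*

### The idea

Put $u=(\kappa+\rho)/2$, $v=(\kappa-\rho)/2$ and $w=\rho_{xx}-\tau\kappa_x$. Formally, (1) is the pair of transport equations

$$
u_t=\frac{w}{u_x+v_x}\,u_x,\qquad v_t=-\frac{w}{u_x+v_x}\,v_x.
$$

We discretize these by upwind differences, and we use *the same one-sided differences in the denominator*. On a fixed grid the velocity is then bounded, however small the denominator is. Global existence and monotonicity for the scheme follow at once. The equation $\rho_t=w$ and the bound $|\kappa_t|\le|w|$ hold exactly, and they give compactness of $w$. A single algebraic identity, (8) below, gives both the continuity of $\kappa$ and the viscosity inequalities.

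Several ingredients are borrowed. The use of $w$ adapts the observation in [2] that $\rho_x-\tau\kappa$ solves a heat equation with bounded drift. The two-point maximum in Section 4 is the usual doubling of variables. The last step of Section 5 is the standard argument for monotone schemes [8]. Upwind schemes were analysed for a model without back stress in [9], and one was used for simulations of (1) in [2, §8]. No result from these papers is used below.

## 2. The scheme

Fix an integer $N\ge\max(2,|\tau|)$. Let $h=2/N$ and $x_i=-1+ih$ for $0\le i\le N$. For a grid function $f=(f_i)$ write

$$
D^+f_i=\frac{f_{i+1}-f_i}h,\quad D^-f_i=\frac{f_i-f_{i-1}}h,\quad D=\frac{D^++D^-}2,\quad \Delta=\frac{D^+-D^-}h.
$$

In Sections 2–4 the unknowns are grid functions $u(t),v(t)$, and $\kappa=u+v$, $\rho=u-v$. A dot denotes $d/dt$. Constants $C$ may depend on $\tau$, the data and a time horizon $T$, but never on $h$.

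At interior nodes set $P=D^+u+D^-v$, $Q=D^-u+D^+v$, and

$$
w:=\Delta\rho-\tau D\kappa=\Big(\frac1h-\frac\tau2\Big)P-\Big(\frac1h+\frac\tau2\Big)Q.\tag{3}
$$

Set $w_0=w_N=0$. With $w_\pm=\max(\pm w,0)$, the scheme at interior nodes is

$$
\dot u=\frac{w_+}P\,D^+u-\frac{w_-}Q\,D^-u,\qquad
\dot v=\frac{w_-}Q\,D^+v-\frac{w_+}P\,D^-v.\tag{4}
$$

The values at $i=0$ and $i=N$ are held fixed. The initial values are

$$
\rho_i(0)=\rho^0(x_i),\qquad \kappa_i(0)=\kappa^0(x_i)+hx_i,
$$

so $u(0)$ and $v(0)$ are strictly increasing in $i$.

**Lemma 3.** *The scheme has a $C^1$ solution for all $t\ge0$, with $u$ and $v$ strictly increasing in $i$. In particular,*

$$
|D^+\rho|\le D^+\kappa,\qquad |\kappa|\le 1+h\le2.\tag{5}
$$

*Proof.* On the open set of strictly increasing pairs with the given end values, $P,Q>0$ and the right side of (4) is locally Lipschitz. Hence there is a local solution.

Both coefficients $1/h\pm\tau/2$ in (3) lie in $[0,2/h]$. Therefore $w_+/P\le2/h$ and $w_-/Q\le2/h$. For $z=u$ or $z=v$ this gives $-\frac2hD^-z\le\dot z\le\frac2hD^+z$ at interior nodes. Since $\dot z_0=\dot z_N=0$, we get

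$$
\frac d{dt}D^+z_i\ge-\frac4{h^2}D^+z_i\qquad(0\le i<N).
$$

Thus $D^+z_i(t)\ge e^{-4t/h^2}D^+z_i(0)$, and $z$ stays between its end values. On bounded time intervals the solution therefore remains in a compact subset of the open set, so it is global. ∎

Summing (3) in $i$ and using $\sum_{i<N}D^+\rho_i=0$, we obtain

$$
D^+\rho_i=G_i-\frac1N\sum_{j=0}^{N-1}G_j,\qquad\text{where}\quad G_i=h\sum_{j=0}^iw_j+\frac\tau2(\kappa_i+\kappa_{i+1}).\tag{6}
$$

The next lemma is the discrete form of (1).

**Lemma 4.** *At every node,*

$$
\dot\rho=w,\qquad|\dot\kappa|\le|w|.\tag{7}
$$

*At each interior node and time there are $\alpha,\beta\ge0$ with $\alpha+\beta=|w|$, and a number $r$ between $D^-\rho$ and $D^+\rho$, such that*

$$
p\,\dot\kappa-w\,r=\alpha\,(p-D^-\kappa)+\beta\,(D^+\kappa-p)\qquad\text{for all }p\in\mathbb R.\tag{8}
$$

*Proof.* If $w=0$, then $\dot u=\dot v=0$, and we take $\alpha=\beta=0$. Otherwise, read the following from (4).

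- If $w>0$, put $\alpha=\dot u=wD^+u/P$ and $\beta=-\dot v=wD^-v/P$. Then $\alpha D^-v=\beta D^+u$.
- If $w<0$, put $\alpha=\dot v=|w|D^+v/Q$ and $\beta=-\dot u=|w|D^-u/Q$. Then $\alpha D^-u=\beta D^+v$.

In both cases $\alpha+\beta=|w|$, $\dot\rho=w$ and $\dot\kappa=\alpha-\beta$. This proves (7).

Let $r=(\alpha D^-\rho+\beta D^+\rho)/|w|$. Since $2u=\kappa+\rho$ and $2v=\kappa-\rho$, the last relation in either case becomes

$$
wr=\alpha D^-\kappa-\beta D^+\kappa.
$$

Subtracting this from $p\dot\kappa=p(\alpha-\beta)$ gives (8). ∎

## 3. Compactness of $w$

By (3) and (7),

$$
\dot w=\Delta w-\tau D\dot\kappa\ \text{ at interior nodes},\qquad|\dot\kappa|\le|w|,\qquad w_0=w_N=0.\tag{9}
$$

We expand $w$ in sines. Use the inner product

$$
\langle f,g\rangle=h\sum_{i=1}^{N-1}f_ig_i+\frac h2(f_0g_0+f_Ng_N),
$$

with norm $\|\cdot\|$. For $1\le k<N$ let

$$
e_k(x)=\sin\frac{k\pi(x+1)}2,\qquad\tilde e_k(x)=\cos\frac{k\pi(x+1)}2,\qquad\mu_k=N\sin\frac{k\pi}{2N}\in[k,2k].
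$$

On the grid, each of the families $(e_k)$ and $(\tilde e_k)$ is orthonormal. The $e_k$ span the grid functions that vanish at both ends. Moreover,

$$
\Delta e_k=-\mu_k^2e_k,\qquad De_k=\mu_k\cos\Big(\frac{k\pi}{2N}\Big)\tilde e_k.
$$

Put $c_k(t)=\langle w(t),e_k\rangle$ and $w^h(x,t)=\sum_kc_k(t)e_k(x)$, so that $w^h(x_i,t)=w_i(t)$.

**Lemma 5.** *Under the hypotheses of Theorem 1, the functions $w^h$ are uniformly bounded and equicontinuous on $\bar I\times[0,T]$.*

*Proof.* Both $w$ and $\dot\kappa$ vanish at the ends. Summation by parts in (9) therefore gives

$$
\dot c_k=-\mu_k^2c_k+\mu_kf_k,\qquad f_k=\tau\cos\Big(\frac{k\pi}{2N}\Big)\langle\dot\kappa,\tilde e_k\rangle.\tag{10}
$$

By Bessel's inequality, $\sum_k f_k^2\le\tau^2\|w\|^2$. Since $2\mu_kc_kf_k\le\mu_k^2c_k^2+f_k^2$, we obtain

$$
\frac d{dt}\|w\|^2\le\tau^2\|w\|^2-\sum_kk^2c_k^2.\tag{11}
$$

Next, for $\theta>0$,

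$$
\sum_{k\ge1}k^{5/2}e^{-2k^2\theta}\le\sup_{k\ge 1}\big(k^{5/2}e^{-k^2\theta}\big)\int_0^\infty e^{-\xi^2\theta}\,d\xi\le C\theta^{-7/4}.
$$

Solve (10) by variation of constants, and apply the Cauchy–Schwarz inequality in $k$ under the integral. For $0\le s\le t$ this gives

$$
\sum_kk^{1/4}|c_k(t)|\le\sum_kk^{1/4}e^{-k^2(t-s)}|c_k(s)|+C\int_s^t\frac{\|w(\sigma)\|}{(t-\sigma)^{7/8}}\,d\sigma.\tag{12}
$$

So far we have used only admissibility. By the hypotheses of Theorem 1, the function $g=\rho^0_{xx}-\tau\kappa^0_x$ is $C^1$ and vanishes at $\pm1$. Taylor's formula gives $w_i(0)=g(x_i)+O(h)$ for all $0\le i\le N$. Hence $|D^+w(0)|\le C$, and

$$
\sum_kk^2c_k(0)^2\le\sum_k\mu_k^2c_k(0)^2=h\sum_{i<N}|D^+w_i(0)|^2\le C.
$$

It follows that $\|w(0)\|\le C$. By Cauchy–Schwarz, also $\sum_kk^{1/4}|c_k(0)|\le C$. Now (11) bounds $\|w\|$ on $[0,T]$, and (12) with $s=0$ gives

$$
\sum_kk^{1/4}|c_k(t)|\le C\qquad(0\le t\le T).
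$$

Thus $|w^h|\le C$, and the terms with $k>K$ contribute at most $CK^{-1/4}$ to $w^h$. By (10), $|\dot c_k|\le Ck^2$. So for each fixed $K$, the sum of the terms with $k\le K$ is Lipschitz in $(x,t)$, uniformly in $h$. This proves equicontinuity. ∎

From Lemma 5 and (5)–(7) we conclude that

$$
|w|+|\dot\rho|+|\dot\kappa|+|D^+\rho|\le C\qquad\text{on }[0,T].\tag{13}
$$

## 4. Continuity of $\kappa$ in space

For $L>0$ define

$$
M_L(t)=\max_{0\le i\le j\le N}\big[\kappa_j(t)-\kappa_i(t)-L(x_j-x_i)\big].
$$

This is a maximum of finitely many $C^1$ functions, so it is locally Lipschitz.

**Lemma 6.** *For almost every $t$,*

$$
\dot M_L\le\frac2L\,\max_i|w_i|\,\max_i|D^+\rho_i|.
$$

*Proof.* Let $M_L$ be differentiable at $t>0$, and let $(i,j)$ be a maximizing pair. Then $\dot M_L=\dot\kappa_j-\dot\kappa_i$. This vanishes if $i=j$, so assume $i<j$.

If $j=N$, then $\dot\kappa_j=0$. Otherwise, comparison with the pairs $(i,j\pm1)$ gives $D^+\kappa_j\le L\le D^-\kappa_j$. Then (8) with $p=L$ gives $L\dot\kappa_j\le w_jr_j$.

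If $i=0$, then $\dot\kappa_i=0$. Otherwise, comparison with $(i\pm1,j)$ gives $D^-\kappa_i\le L\le D^+\kappa_i$. Then (8) gives $L\dot\kappa_i\ge w_ir_i$.

Since $|r|\le\max|D^+\rho|$, the lemma follows. ∎

Let $L_0=1+\max\kappa^0_x$. For $L\ge L_0$ we have $M_L(0)=0$. Lemma 6 and (13) then give $M_L\le C/L$ on $[0,T]$. For $i<j$, choose $L=L_0\sqrt{2/(x_j-x_i)}$ to obtain

$$
0\le\kappa_j(t)-\kappa_i(t)\le C\,(x_j-x_i)^{1/2}\qquad(0\le t\le T).\tag{14}
$$

## 5. Proof of Theorem 1

Let $\rho^h,\kappa^h$ be the piecewise linear interpolants in $x$ of the grid functions. By Lemma 5, (5), (13) and (14), the triples $(\rho^h,\kappa^h,w^h)$ are uniformly bounded and equicontinuous on each $\bar I\times[0,T]$. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence converges locally uniformly on $\bar I\times[0,\infty)$ as $h\to0$.

In this section $(\rho,\kappa,w)$ denotes the limit, and grid values carry an index $i$. The limit is continuous and satisfies (2). The estimate on $\kappa$ in Theorem 1 follows from (13) and (14).

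**The equation for $\rho$.** Passing to the limit in $\rho_i(t)-\rho_i(s)=\int_s^tw_i$ gives $\rho_t=w$. Put

$$
G(x,t)=\int_{-1}^xw(y,t)\,dy+\tau\kappa(x,t).
$$

By (6), the step functions $\rho^h_x$ converge locally uniformly to the continuous function $G-\frac12\int_IG\,dx$. This function is therefore $\rho_x$, and $\rho\in C^1(\bar I\times[0,\infty))$. Differentiating in $x$ gives

$$
\rho_{xx}=w+\tau\kappa_x=\rho_t+\tau\kappa_x\qquad\text{in }\mathcal D'(\Omega).
$$

By (5), $\kappa_x^h\ge|\rho_x^h|$. In the limit, $\kappa_x\ge|\rho_x|$ in $\mathcal D'(\Omega)$.

**The equation for $\kappa$.** Let $\kappa-\phi$ have a local maximum at $X\in\Omega$. Adding $|\cdot-X|^2$ to $\phi$, we may assume that the maximum is strict on a closed rectangle $B\subset\Omega$ centred at $X$.

Let $X_h=(x_i,t_h)$ maximize $\kappa^h-\phi$ among the points of $B$ whose first coordinate is a node. By uniform convergence, $X_h\to X$. For small $h$ we therefore have, at $X_h$,

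$$
\dot\kappa_i=\phi_t,\qquad D^+\kappa_i\le D^+\phi,\qquad D^-\kappa_i\ge D^-\phi.
$$

Apply (8) with $p=\phi_x(X)$:

$$
p\,\phi_t(X_h)-w_ir_i\le\alpha\,(p-D^-\phi)+\beta\,(D^+\phi-p).
$$

The right side tends to $0$, because $\alpha+\beta=|w_i|$ is bounded and $D^\pm\phi(X_h)\to p$. By the previous step, $w_i\to\rho_t(X)$ and $r_i\to\rho_x(X)$. Hence $\phi_t\phi_x\le\rho_t\rho_x$ at $X$.

At a local minimum all the inequalities are reversed. This proves Theorem 1. ∎

## 6. Continuous data: proof of Theorem 2

For any solution, $\kappa\pm\rho$ are continuous up to $t=0$ and nondecreasing in $x$. So admissibility is necessary.

Conversely, let the data be admissible. We use the same scheme and return to the grid notation. Lemmas 3, 4 and 6 and formulas (5)–(12) remain valid.

**Step 1: smoothing.** By (5), $h\sum_i|D^+\rho_i|\le h\sum_iD^+\kappa_i\le4$. Also $|D^+e_k|\le2k$. Summation by parts in (3) gives

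$$
|c_k|=\Big|h\sum_{i<N}D^+\rho_i\,D^+e_k(x_i)+\tau\langle D\kappa,e_k\rangle\Big|\le Ck.
$$

We now use Schonbek's Fourier splitting argument [10]. Let $E=\|w\|^2$. For every real $K>0$,

$$
\sum_kk^2c_k^2\ge K^2\sum_{k>K}c_k^2\ge K^2(E-CK^3).
$$

Taking $K^2=2/t$ in (11) gives $\frac d{dt}\big(t^2e^{-\tau^2t}E\big)\le Ct^{-1/2}$. Hence

$$
\|w(t)\|\le Ct^{-3/4}\qquad(0<t\le T).\tag{15}
$$

Fix $s\in(0,T)$. Inequality (12), started at time $s/2$, bounds $\sum_kk^{1/4}|c_k|$ on $[s,T]$. As before, the conclusion of Lemma 5 and the bound (13) hold on $[s,T]$, with constants $C_s$ independent of $h$.

**Step 2: the initial time.** Let $z$ be $u$ or $v$, and put $d=z(t)-z(0)$. By (7), $|\dot z|\le|w|$, so (15) gives $\|d\|\le Ct^{1/4}$.

Let $\omega$ be a bounded nondecreasing modulus of continuity for $u(0)$ and $v(0)$, independent of $h$. Fix an interior node $x_i$ and $\delta>0$. Since $z(t)$ is increasing,

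$$
d_i\le d_j+\omega(\delta)\qquad\text{for every node }x_j\in[x_i,x_i+\delta].
$$

This interval either contains $x_N$, where $d_N=0$, or contains at least $\delta/h$ interior nodes. In both cases one of its nodes satisfies $|d_j|\le\delta^{-1/2}\|d\|$. The same argument to the left of $x_i$ gives the lower bound, so

$$
|d_i|\le\omega(\delta)+C\delta^{-1/2}t^{1/4}.
$$

With $\delta=t^{1/4}$ we conclude that, at every node,

$$
|\kappa_i(t)-\kappa_i(0)|,\ \ |\rho_i(t)-\rho_i(0)|\ \le\ \eta(t):=2\omega(t^{1/4})+Ct^{1/8}.
$$

The function $\eta$ is nondecreasing and tends to $0$ as $t\to0$.

**Step 3: compactness.** Use Step 2 on $[0,s]$, and Step 1 with Lemma 6 on $[s,T]$. For all $t,t'\in[0,T]$ we get

$$
|\kappa_i(t)-\kappa_i(t')|,\ \ |\rho_i(t)-\rho_i(t')|\ \le\ 2\eta(s)+C_s|t-t'|,
$$

$$
M_L(t)\le\sup_{\delta\ge0}\big(2\omega(\delta)-L\delta\big)+2\eta(s)+\frac{C_s}L.
$$

Since $s$ is arbitrary, the first line gives equicontinuity in time. In the second line, choose first $s$ small and then $L$ large. This shows that $M_L(t)\to0$ as $L\to\infty$, uniformly in $h$ and $t\le T$. By (5) and linear interpolation, for $x\le y$,

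$$
|\rho^h(y,t)-\rho^h(x,t)|\le\kappa^h(y,t)-\kappa^h(x,t)\le L(y-x)+M_L(t).
$$

This gives equicontinuity in space.

Along a subsequence, $(\rho^h,\kappa^h)$ therefore converges locally uniformly on $\bar I\times[0,\infty)$, and $w^h$ converges locally uniformly on $\bar I\times(0,\infty)$. The limit satisfies (2). The verification of the two equations in Section 5 is local in time, so it applies for $t>0$. It shows that the limit is a solution, with $\rho\in C^1(\bar I\times(0,\infty))$. ∎
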